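# Discrete time crystals of every period from a continuous time crystal in a dissipative atom-cavity system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate in a transversely pumped lossy cavity can oscillate spontaneously. Simulations and experiments show that modulating the pump locks this oscillation to half the driving frequency. We prove that such locking occurs in the mean-field equations and extend it to every subharmonic order $n$. For a large collective light shift, we obtain in closed form the onset of the limit cycle and the expansion of the time-crystalline region under modulation. For any momentum cutoff $M\ge4$, we find open parameter regions in which the cavity damps all higher modes and a period-$n$ time crystal lives forever. Without a cutoff, the lifetime grows at least as the square of the light shift.

## I. Introduction

Time crystals are many-body states whose motion has less time-translation symmetry than the equations governing them [1]. A continuous time crystal (CTC) oscillates under constant conditions. A discrete time crystal (DTC) responds to a drive of period $T_D$ with period $nT_D$, where $n\ge2$. A CTC was predicted [2,3] and observed [4] for a condensate in a cavity with a blue-detuned transverse pump. Keßler *et al.* [5] found numerically that pump modulation converts it into a period-doubled DTC occupying a larger parameter region. They suggested that cavity loss might sustain this state indefinitely. The conversion was later observed [6].

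Skulte *et al.* [7] traced the limit cycle to a Hopf bifurcation by numerically diagonalizing the stability matrix of a few-mode model. Further numerical work has treated secondary bifurcations [8], multimode stability [9] and quantum noise [10]; see Ref. [11] for a review. Amplitude equations have been derived for a related cavity CTC [12], and higher-order locking has been seen in a semiconductor spin system [13]. For the atom-cavity CTC, we know of no proof that the locked state exists or escapes heating, and of no locking beyond $n=2$.

In this work, we supply such proofs for general $n$. We first solve the bifurcation problem of the three-mode model of Ref. [7] analytically. We then return to the two-dimensional, two-polarization equations of Ref. [5] and control all their remaining momentum modes.

## II. Atom-cavity system

We use the mean-field equations of Ref. [5], without trap, collisions or noise. Frequencies are in units of the recoil frequency $\omega_{\rm rec}$ and lengths in units of the inverse pump wavenumber. The pump amplitude is $\alpha_0m(t)$, with $m=1+f\cos\omega_Dt$. The two cavity modes $\alpha_\pm$ have polarization weights $\zeta_\pm^2$, light shift $U_0>0$, detuning $\delta_c$ and decay rate $\kappa$. For $N_a$ atoms, define

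$$u=N_a\zeta_+^2U_0,\quad \beta=\zeta_-^2/\zeta_+^2<1,\quad \Delta=u/2-\delta_c,\quad L=(1-\beta)u/2,$$

and let $A_\pm=\zeta_+\sqrt{uU_0}\,\alpha_\pm$ and $P=\zeta_+\sqrt{uU_0/2}\,\alpha_0$. The normalized, $2\pi$-periodic wavefunction $\psi(y,z)$ and the fields obey

$$
\begin{aligned}
i\dot\psi&=(-\nabla^2+V/u)\psi,\\
V&=(1+\beta)P^2m^2\cos^2y+2Pm\,{\rm Re}(A_++\beta A_-)\cos y\cos z\\
&\quad+(|A_+|^2+\beta|A_-|^2)\cos^2z,\\
i\dot A_+&=(\Delta+w-i\kappa)A_++Pmx,\\
i\dot A_-&=(\Delta-L+\beta w-i\kappa)A_-+\beta Pmx,
\end{aligned}\tag{1}
$$

where $x=u\langle\cos y\cos z\rangle$ and $w=\tfrac u2\langle\cos2z\rangle$. The pump lattice depth is $\epsilon=(1+\beta)P^2/u$.

The uniform condensate lies in the invariant *symmetric sector* spanned by $\cos py\cos sz$ with $p+s$ even. We label these modes $(p,s)$. A cutoff $M$ retains momenta up to $M$ in each direction; Ref. [5] uses $M=6$. Stability is always meant modulo the global phase of $\psi$.

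As $u\to\infty$ at fixed $P,\Delta,\kappa$, only the modes $(1,1)$ and $(0,2)$ act back on $A=A_+$:

$$i\dot A=(\Delta+w-i\kappa)A+Pmx,\quad \ddot x+4x=-2Pm\,{\rm Re}A,\quad \ddot w+16w=-|A|^2.\tag{2}$$

This is the three-mode model of Ref. [7], and we justify it in Sec. V. We parametrize its density waves by $\theta,\sigma>0$ through

$$P^2=2\kappa(1+\theta)/\sqrt\theta,\qquad \Delta=\kappa\sqrt\theta\,[1+\sigma(1+\theta)/4].\tag{3}$$

With $A_0^2=4\sigma\kappa\sqrt\theta$, put

$$A=A_0(\sqrt\theta\,r+iq),\quad x=-\tfrac12PA_0\sqrt\theta\,X,\quad \Delta+w=\kappa\sqrt\theta\,d.$$

Let $k=2/\kappa$, and let primes denote derivatives with respect to $\tau=2t$. Then

$$
\begin{aligned}
kr'+r&=dq,& kq'+q&=-\theta dr+(1+\theta)mX,\\
X''+X&=mr,& d''+4d&=4+\sigma(1+\theta-q^2-\theta r^2).
\end{aligned}\tag{4}
$$

For $f=0$, the density wave is $r=q=X=d=1$. Its characteristic polynomial is

$$[(1+k\lambda)^2+\theta](\lambda^2+1)(\lambda^2+4)-(1+\theta)[\lambda^2+4+2\sigma\theta(\lambda^2+1)-2\sigma].$$

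The odd part is $2k\lambda(\lambda^2+1)(\lambda^2+4)$. By the Hermite-Biehler theorem [14], all roots have negative real part exactly when the even part has signs $+,-,+$ at $\lambda^2=0,-1,-4$. Up to the factor $1+\theta$, these three values are

$$2\sigma(1-\theta),\qquad 2\sigma-3,\qquad 2\sigma(1+3\theta).$$

The density wave is therefore linearly stable exactly for $\theta<1$ and $\sigma<3/2$.

At $\sigma=3/2$, the polynomial is $\lambda^2+1$ times

$$[(1+k\lambda)^2+\theta](\lambda^2+4)-(1+\theta)(1+3\theta).$$

This quartic is stable for $\theta<1$ by the same test. The oscillation thus sets in at exactly $2\omega_{\rm rec}$, whatever the cavity linewidth.

## III. Response to periodic driving

We take $\delta\sigma=\sigma-3/2$ and $f$ small, with $\omega_D$ close to $2n$. We use the normal-form theorem for forced Hopf bifurcations [15]. If all eigenvalues except a simple imaginary pair have negative real part, there is a locally attracting, two-dimensional, time-periodic center manifold. To any finite order, the equation for its coordinate $Z$ can be reduced to monomials $e^{ih\omega_Dt}Z^a\bar Z^b$ with $a-b+hn=1$.

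With $q=1+Z+\bar Z+\dots$, we will find

$$Z'=iZ+\frac i\Gamma\Big[\delta\sigma\,Z-\tfrac32C|Z|^2Z-\tfrac32fG_ne^{i\omega_Dt}\bar Z^{\,n-1}\Big]+\dots\tag{5}$$

Writing $z_l=1+ikl$, the coefficients are

$$\Gamma=\frac{3(z_1^2-\theta^2)}{1+\theta}-1,\qquad G_2=1+\frac{2ik}{1+3\theta},$$

$$C=\frac52+\frac{4(7+3\theta^2)}{3(1-\theta^2)}+\frac{3(z_2^2-9\theta^2)}{2(1+\theta)(1+3\theta)}.\tag{6}$$

### A. Amplitude equation

In this subsection, $r,q,X,d$ denote deviations from 1. Equation (4) becomes

$$
\begin{aligned}
kr'+r-d-q&=S_1=dq,\\
kq'+q+\theta(d+r)-(1+\theta)X&=S_2=-\theta dr+(1+\theta)(m-1)(1+X),\\
X''+X-r&=S_3=(m-1)(1+r),\\
d''+4d+3(q+\theta r)&=S_4=-\sigma(q^2+\theta r^2)-2\delta\sigma(q+\theta r).
\end{aligned}
$$

The critical eigenvector is $(r,q,X,d)=(0,1,\frac{z_1-\theta}{1+\theta},-1)$. A source proportional to $e^{i\tau}$ admits a periodic response exactly when

$$S_1+\tfrac13S_4+(z_1+\theta)S_3=0.\tag{7}$$

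Note that $S_2$ does not enter. The slow derivative contributes $-\tfrac{2i}3\Gamma(Z'-iZ)$ to the left side of Eq. (7), and the parameter shift contributes $-\tfrac23\delta\sigma Z$.

At second order, the coefficients of $|Z|^2$ are

$$d^{(0)}=\frac2{1-\theta},\qquad q^{(0)}=-\frac{11-3\theta+6\theta^2}{3(1-\theta^2)}.$$

The coefficients of $Z^2$ are

$$r^{(2)}=\frac{3(z_2-3\theta)}{2(1+\theta)(1+3\theta)},\quad q^{(2)}=-\tfrac12-\theta r^{(2)},\quad d^{(2)}=\tfrac32+(z_2+\theta)r^{(2)}.$$

Inserting these into Eq. (7) gives $C=d^{(0)}-2q^{(0)}+d^{(2)}-2q^{(2)}$.

For $n=2$, the coefficients of $fe^{i\omega_Dt}$ are

$$r^{(f)}=\frac1{1+3\theta},\quad q^{(f)}=-\theta r^{(f)},\quad d^{(f)}=(z_2+\theta)r^{(f)},$$

and $G_2=d^{(f)}-2q^{(f)}$. This establishes Eq. (6).

### B. Resonances of every order

Locking at order $n$ is governed by $G_n$, a rational function of $k$ and $\theta$. We show that it never vanishes identically by evaluating it at $\theta=0$ as $k\to\infty$.

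Only the monomials $\bar Z^l$ and $fe^{i\omega_Dt}\bar Z^l$ contribute. Let $q_l,d_l$ be the coefficients of $\bar Z^l$ in the variables of Eq. (4), so that $q_0=d_0=q_1=1$ and $d_1=-1$. Eliminating $r$ and $X$ gives, for $l\ge1$,

$$z_{-l}^2(1-l^2)q_l=\sum_{h=0}^ld_hq_{l-h},\qquad (4-l^2)d_l=-\tfrac32\sum_{h=0}^lq_hq_{l-h}.$$

At harmonic $j=n-l$, the modulation adds the source $\tfrac f2z_jz_{-l}(2-j^2-l^2)q_l$ to the first equation. The equations linear in $f$ are triangular, and their solvability condition gives

$$2G_n=\sum_{j=1}^ny_j\,z_jz_{-l}(2-j^2-l^2)q_l,\qquad l=n-j.$$

Here $y_1=1$, and the weights solve the transposed system

$$z_j^2(1-j^2)y_j=\sum_{h=1}^j(d_{j-h}y_h-3q_{j-h}\hat y_h),\qquad (4-j^2)\hat y_j=\sum_{h=1}^jq_{j-h}y_h.$$

At second order, $q_2=-\frac12$, $y_2=-1$, $d_2\sim-6k^2$ and $\hat y_2\sim4k^2$. By induction, all other coefficients have finite limits as $k\to\infty$. For $l\ge3$, these limits satisfy

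$$l^2(l^2-1)q_l=-6q_{l-2},\qquad l^2(l^2-1)y_l=-6y_{l-2}-12q_{l-2}.$$

The solution is

$$q_l=\frac{c_l(-6)^{\lfloor l/2\rfloor}}{l!\,(l+1)!},\qquad y_l=lq_l,$$

with $c_l=1$ for even $l$ and $c_l=2$ for odd $l$. Symmetrizing in $j$ and $l$ yields, for $n\ge3$,

$$\lim_{k\to\infty}\frac{G_n}{k^2}=-\frac{n}{2[(n-1)!]^2}\sum_{j+l=n}c_jc_l(-6)^{\lfloor j/2\rfloor+\lfloor l/2\rfloor}\binom{n-1}{j-2}\binom{n-1}{j}.\tag{8}$$

For odd $n$, all nonzero terms have the same sign.

For even $n$, the binomial products have equal sums over even and odd $j$. Indeed, their alternating sum is the coefficient of $\xi^{n-3}$ in $(1-\xi^2)^{n-1}$, which is zero. The two sums enter Eq. (8) with weights in the ratio $-6:4$, so they do not cancel.

Hence, for almost every $(\kappa,\theta)$, all $G_n$ are nonzero. At $\theta=0$, this holds for all but countably many $\kappa$. The coefficient $G_2$ is always nonzero.

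## IV. Dynamical phase diagram

Let $c=-3iC/2\Gamma$ and $g=-3iG_n/2\Gamma$. Equation (6) gives

$${\rm Re}\,c=-\frac{9k(\Lambda-3k^2)}{(1+\theta)^2(1+3\theta)|\Gamma|^2},\qquad \Lambda=2+11\theta-3\theta^2+\frac{4(7+3\theta^2)(1+3\theta)}{3(1-\theta)}.$$

Since ${\rm Im}\,\Gamma=6k/(1+\theta)>0$, the density wave loses stability as $\sigma$ increases. The bifurcation is supercritical for $\Lambda>3k^2$ and subcritical for $\Lambda<3k^2$. The function $\Lambda$ increases from $\Lambda(0)=34/3$, so the whole Hopf line is supercritical when

$$\kappa>\sqrt{18/17}\;\omega_{\rm rec}.\tag{9}$$

The linewidth $\kappa\approx1.16\,\omega_{\rm rec}$ of Ref. [5] satisfies this condition. In the supercritical case, a stable CTC exists for small $\delta\sigma>0$. To leading order, its amplitude $R=|Z|$ and frequency are

$$R^2=\frac{2(1+\theta)(1+3\theta)}{3(\Lambda-3k^2)}\,\delta\sigma,\qquad \omega_{\rm LC}=2-\frac{3R^2}{1+3\theta}.$$

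**Result 1.** *Assume $\Lambda>3k^2$ and $G_n\ne0$. For small $R$ and then small $f$, Eq. (2) has an exponentially stable orbit whose photon number has minimal period $nT_D$. It exists in a tongue given to leading order by*

$$\Big|\frac{\omega_D}n-\omega_{\rm LC}\Big|<f\,\frac{(1+\theta)^2(1+3\theta)\,|CG_n|}{2k(\Lambda-3k^2)}\,R^{n-2}.\tag{10}$$

We use the averaging theorem [16]: for small $f$, a hyperbolic stable equilibrium of the averaged equation gives an exponentially stable periodic orbit. To leading order in $R$, the asymptotic phase of the limit cycle is $\arg Z-({\rm Im}\,c/{\rm Re}\,c)\ln|Z|$. By Eq. (5), its lag $\vartheta$ relative to $\omega_Dt/n$ obeys the averaged equation

$$\dot\vartheta=\omega_{\rm LC}-\frac{\omega_D}n+2f\frac{|gc|}{|{\rm Re}\,c|}R^{n-2}[1+o(1)]\sin(n\vartheta+\vartheta_0),$$

where $\vartheta_0$ is a constant. Inside the tongue, this has $n$ stable equilibria, which are the $n$ symmetry-broken states. The photon number is proportional to $q^2+\theta r^2$ and contains the harmonic $2Z$, so its minimal period is $nT_D$.

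**Result 2.** *Assume $\Lambda>3k^2$ and $n=2$. At fixed $\Delta$ and suitable $\omega_D$, a stable DTC extends below the unmodulated threshold $\epsilon_{\rm LC}$, down to a pump depth $\epsilon_{\rm DTC}$ with*

$$\frac{\epsilon_{\rm LC}-\epsilon_{\rm DTC}}{\epsilon_{\rm LC}}=f\,\frac{3(1-\theta)}{11+9\theta}\,\frac{|G_2\Gamma|}{{\rm Im}\,\Gamma}+o(f).\tag{11}$$

To see this, scale $Z\sim\sqrt f$ and $\delta\sigma\sim f$. In the frame rotating at $\omega_D/2$, choose $\omega_D$ to cancel the linear detuning. The averaged equation is

$$Z'=\gamma Z+c|Z|^2Z+fg\bar Z,\qquad \gamma=\delta\sigma\,{\rm Im}\,\Gamma/|\Gamma|^2.$$

For $-f|g|<\gamma\le0$, the condition $|\gamma+cR^2|=f|g|$ has exactly one positive root $R^2$. There the Jacobian has trace $2\gamma+4R^2{\rm Re}\,c<0$ and determinant $2R^2\partial_{R^2}|\gamma+cR^2|^2>0$. The orbit is therefore stable. At fixed $\Delta$, Eq. (3) gives $\delta\epsilon/\epsilon=2(1-\theta)\delta\sigma/(11+9\theta)$, and Eq. (11) follows.

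The expansion of the time-crystalline region found in Ref. [5] thus occurs along the entire supercritical line and is linear in $f$.

## V. Persistence and robustness against heating

The drive and the oscillating lattice could pump energy into the modes omitted from Eq. (2). Cavity cooling [17] can prevent this, provided that every mode couples to the cavity with a damping sign.

### A. Infinite lifetime with a momentum cutoff

**Result 3.** *Fix a cutoff $M\ge4$, any $\beta\in[0,1)$, a linewidth satisfying Eq. (9), and $n\ge2$ with $G_n\neq0$ at $\theta=0$. For small $\epsilon$ and then small $\theta$, Eq. (1) in the symmetric sector has a supercritical Hopf bifurcation near $\sigma=3/2$ at which all other modes are damped. It has a stable CTC and, in an open set of parameters, an exponentially stable DTC of period $nT_D$. For $n=2$, this set extends below the CTC threshold.*

It suffices to show that the other modes are damped and that $\Gamma$, $C$, $G_n$ approach their three-mode values. The arguments of Sec. IV then apply. We proceed in four steps.

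**1. The limit $\theta\to0$.** We keep the parametrization (3) and fix $\epsilon$, so that $u\propto\theta^{-1/2}$. Let $\mu=\kappa\sqrt\theta/u=O(\theta)$ and $a=A_-/(A_0\sqrt\theta)$. Then

$$V/u=\epsilon m^2\cos^2y+\mu(F_1O_1+F_2O_2),$$

where

$$O_1=2\sqrt{8\sigma(1+\theta)}\cos y\cos z,\qquad O_2=4\sigma\cos^2z,$$

$$F_1=m(r+\beta\,{\rm Re}\,a),\qquad F_2=q^2+\theta(r^2+\beta|a|^2).$$

The first two equations of Eq. (4) remain exact, with

$$X=-\frac{\langle O_1\rangle}{8\sigma(1+\theta)\mu},\qquad d=\frac{\Delta}{\kappa\sqrt\theta}+\frac{\langle O_2\rangle-2\sigma}{4\sigma\mu}.$$

Write $\psi=\chi(y)+\mu\phi$, where $\phi$ has zero average over $z$, and divide the equation for $a$ by $L$. All coefficients then converge as $\theta\to0$. In the limit, $\chi$ moves in the pump lattice alone, and $\phi$ responds linearly to the source $(F_1O_1+2\sigma F_2\cos2z)\chi$. The second cavity mode gives $F_1=m(r-\tilde\epsilon mX)$, with $\tilde\epsilon=\beta^2\epsilon/(1-\beta^2)$.

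The bounded eigenvalues therefore converge. So do the normal-form coefficients, provided no higher harmonic is resonant. The mode $A_-$ adds two eigenvalues with imaginary parts near $\pm L$. Their real parts tend to $-\kappa$, because the atomic response at these frequencies is $O(L^{-2})$ while $P^2=O(L)$.

Let $|p\rangle$ and $E_p$ be the even eigenstates and eigenvalues of the truncated operator $-\partial_y^2+\epsilon\cos^2y$. At $\theta=0$, the excitation energies are

$$\Omega_{ps}=E_p-E_0+s^2=p^2+s^2+\tfrac\epsilon4\delta_{p1}+O(\epsilon^2),\qquad \Omega_{20}=4+\tfrac{11}{192}\epsilon^2+\dots$$

They are distinct for small $\epsilon>0$. Modes with even and odd $p$ differ modulo 4 at $\epsilon=0$. Within one parity class, $E_p-E_{p'}$ is analytic and nonconstant, because $\cos^2y$ acts as a Jacobi matrix and the difference grows linearly as $\epsilon\to\infty$.

At $\theta=0$, the equation for $d$ is that of Eq. (4), even under modulation, since $\chi(t)$ factors out. For $f=0$, the equation for $X$ at frequency $\Omega$ becomes

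$$X=\mathcal X(\Omega)F_1,\qquad \mathcal X=\sum_{p\ \rm odd}\frac{4\Omega_{p1}\langle p|\cos y|0\rangle^2}{\Omega_{p1}^2-\Omega^2}.$$

The weights are $O(\epsilon^{p-1})$, so $\mathcal X\to4/(4-\Omega^2)$ away from the poles. The stationary state has $q,d=1+O(\epsilon)$. With $z_\Omega=1-i\Omega/\kappa$, its characteristic equation is

$$z_\Omega^2(\mathcal X^{-1}+\tilde\epsilon)=d-\frac{8\sigma q^2}{16-\Omega^2}.$$

Six roots lie near those of Sec. II. At the Hopf point, $\Omega=\omega$ is real but $z_\Omega^2$ is not, so both sides vanish. This gives

$$\omega=2+\epsilon/4+\tilde\epsilon+O(\epsilon^2).$$

Every harmonic $l\omega$ with $l\ge2$ is therefore at least a distance of order $\epsilon$ from every $\Omega_{ps}$.

**2. Every coupled mode is damped.** Consider an excited state $\nu$ of the stationary lattice other than $(1,1)$ and $(0,2)$. Its gap satisfies $\Omega_\nu>4$. Its real coupling vector $v=(\langle\nu|O_1|0\rangle,\langle\nu|O_2|0\rangle)$ is small. It tends to zero with $\theta$ if $s\neq1$, and is $O(\epsilon)$ if $s=1$.

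The linearized cavity equations have the form $\delta F=T\,\delta\langle O\rangle/\mu$. Let $\mathcal R=\sum 2\Omega_{\nu'}v_{\nu'}v_{\nu'}^T/(\Omega_{\nu'}^2-\Omega^2)$ be the susceptibility of all states $\nu'\ne\nu$. The eigenfrequency near $\Omega_\nu$ solves

$$\Omega^2=\Omega_\nu^2+2\Omega_\nu v^TWv,\qquad W=(T^{-1}+\mathcal R)^{-1}.$$

Thus $\Omega=\Omega_\nu+v^TW(\Omega_\nu)v+O(|v|^4)$. For $\theta=\beta=0$, Eq. (4) gives

$$W^{-1}=K+\frac{4\sigma z_\Omega}q\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad K={\rm diag}\Big(8\sigma\mathcal X,\ \frac{16\sigma^2}{16-\Omega^2}-\frac{2\sigma d}{q^2}\Big),$$

with the state $\nu$ omitted from $\mathcal X$. Consequently,

$$v^TWv=\frac{K_{22}v_1^2+K_{11}v_2^2}{\det K+16\sigma^2z_\Omega^2/q^2}.\tag{12}$$

At $\Omega=\Omega_\nu>4$, we have $K_{22}<0$. We also have $K_{11}<0$, unless a nearby pole $(p,1)$ dominates $\mathcal X$. Such a pole can approach only a state $(p',s')$ with odd $p'\le p-2$. Odd powers of $\epsilon$ in $E_p-\epsilon/2$ begin exactly at order $p$, through the path from momentum $p$ to $-p$. The distance to the pole is therefore at least of order $\epsilon^{p'}$, while its weight is $O(\epsilon^{p-1})$. Its contribution vanishes with $\epsilon$.

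Since ${\rm Im}\,z_\Omega^2<0$, the imaginary part of Eq. (12) is a negative-definite form in $v$. For $\beta>0$, the feedback $-\tilde\epsilon X$ replaces $\mathcal X$ by $\mathcal X/(1+\tilde\epsilon\mathcal X)$, rescales $v_1$ by a real factor and adds a real shift. Definiteness is unaffected, and by continuity it persists for small $\theta$. The mode is thus damped whenever $v\ne0$.

**3. No mode is dark.** The stationary cavity field adds the potential $b\cos^2z+b'\cos y\cos z$. Both $b$ and $b'$ are asymptotic to nonzero multiples of $\theta$.

For $p-p'=2h+1>0$, lowest-order perturbation theory gives

$$\langle p|\cos y|p'\rangle\simeq\frac12\Big(\frac\epsilon{16}\Big)^h\frac{p'!}{(p-1)!}\sum_{j=0}^h\frac{(-1)^j(p'+h+j)!}{j!\,(h-j)!\,(p'+j)!}=\frac12\Big(-\frac\epsilon{16}\Big)^h\frac{p'!}{(p-1)!},$$

with an extra factor $\sqrt2$ if $p'=0$. The sum equals $(-1)^h$ because $(p'+h+j)!/(p'+j)!$ is a monic polynomial of degree $h$ in $j$. For even $p$ and odd $p'<p$, it follows that

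$$\langle p|\cos y|p'\rangle\langle p'|\cos y|0\rangle\simeq\epsilon^{p/2-1}\,p'\times\text{(a nonzero constant depending on $p$)}.\tag{13}$$

Terms with $p'>p$ are of higher order. The same formulas hold along $z$, with $b$ in place of $\epsilon$.

For odd $p$ and $s$, the leading term of $v_1$ is a product of two nonzero matrix elements. For $p=0$, the leading term of $v_2$ is a sum of terms (13) of equal sign.

For even $p,s\ge2$, the leading term of $v_1$ is of first order in $b'$. By Eq. (13), it is proportional to

$$\sum_{\substack{p'<p,\ s'<s\\ \rm odd}}p's'\Big[\frac1{p^2+s^2-p'^2-s'^2}-\frac1{p'^2+s'^2}\Big].\tag{14}$$

Any convex, strictly decreasing function $H$ satisfies

$$\sum_{p'}4p'H(p'^2)>\int_1^{p^2+1}H\ \ge\sum_{p'}4p'H(p^2-p'^2).$$

The left inequality is the trapezoidal rule with nodes $p'^2$, with monotonicity used on the last interval. The right inequality is the midpoint rule on intervals of length $4p'$. Applying both to $1/(\xi_1+\xi_2)$ in each variable shows that the sum (14) is negative.

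For $s=0$, only $s'=1$ contributes, and the sum is

$$\sum_{p'}p'\Big[\frac1{p^2-p'^2-1}-\frac1{p'^2+1}\Big].$$

For $p'=p-h$, we have $p'/(p^2-p'^2-1)\le h/(h^2+1)$, with equality only at $h=1$. The sum is therefore negative for $p\ge4$.

For $p=2$ it vanishes, and we need the next order in $\epsilon$. The state $p'=1$ contributes $(2-\epsilon/4)^{-1}-(2+\epsilon/4)^{-1}\simeq\epsilon/8$. In the same normalization, $p'=3$ contributes $(-\epsilon/32)(-4/15)=\epsilon/120$. Their sum is nonzero. Hence $v\neq0$ for every mode.

**4. The coefficients converge.** By step 1, we may set $\theta=0$ and let $\epsilon\to0$. The coefficients $\Gamma$ and $C$ involve $\mathcal X$ only at frequencies $0$, $\omega$ and $2\omega$, so they converge.

For $n\ge3$, the modulation changes $\chi$ by $O(f\epsilon)$. Through first order in $f$, each state $(p,1)$ with $p\ge3$ has sources of size $O(\epsilon)$ and detunings at least of order $\epsilon$. Its amplitude is bounded, and it acts on $X$ with weight $O(\epsilon)$. Thus $G_n$ converges.

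For $n=2$, the drive lies within $O(\epsilon)$ of the state $(2,0)$, which acquires an amplitude $O(f)$. This multiplies the coupling of the mode $(1,1)$ by $\mathcal N=1+f\varsigma e^{-i\omega_Dt}$, with $\varsigma$ real and bounded. Up to $O(\epsilon)$, the amplitude $\xi$ of that mode obeys

$$i\xi'=\xi-\mathcal Nmr,\qquad X={\rm Re}(\bar{\mathcal N}\xi).$$

At order $fZ^0$, the new term shifts $\xi$ by $-f\varsigma e^{-i\omega_Dt}$ and cancels in $X$. At order $f\bar Z$, it either multiplies the vanishing first harmonic of $r$ or enters only $S_2$. So $G_2$ also converges, and Result 3 follows.

The weight of $\psi$ outside the symmetric sector is conserved. A sufficiently small weight only adds a small bounded term to $x$ and $w$, so the solution stays near the DTC forever.

### B. Lifetime without a cutoff

**Result 4.** *Let $A_*(t)$ be the field of an exponentially stable orbit of Eq. (2) with period $nT_D$. Assume that no multiple of $\omega_D/n$ equals $4$, $8$, $10$ or $16$. Write $\psi\propto1+\varphi/u$, where $\varphi$ has zero mean, and fix any bound $B$. There are positive constants $\delta_0,c_1,c_2,\gamma_0$ with the following property for all large $u$. If $\|\varphi(0)\|_2\le B$, $|A_-(0)|\le\delta$, and the three-mode variables start within $\delta\le\delta_0$ of the orbit, then the solution of the untruncated Eq. (1) satisfies*

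$$|A_+(t)-A_*(t)|\le c_1(\delta e^{-\gamma_0t}+1/u)\qquad\text{for }0\le t\le c_2u^2.\tag{15}$$

The frequency condition holds whenever $0<|\omega_D/n-2|<2/9$, so it is compatible with Results 1 and 2.

Let $\eta=1/u$ and $\tilde V=V-\overline V$, where a bar now denotes the cell average. Equation (1) gives exactly

$$i\dot\varphi=-\nabla^2\varphi+\tilde V+\eta\big(\tilde V\varphi-\overline{\tilde V\varphi}\big)-\eta^2\,\overline{\tilde V\varphi}\,\varphi.$$

Decompose

$$\varphi=\varphi_1\cos y\cos z+\varphi_2\cos2z+\varphi_3\cos2y+\varrho.$$

Here $\varphi_3$ is the periodic solution of $i\dot\varphi_3=4\varphi_3+(1+\beta)P^2m^2/2$. The remainder $\varrho$ is orthogonal to $1$, $\cos y\cos z$ and $\cos2z$. Let $\mathcal Q$ project onto that complement.

We work up to the first time at which $\|\varrho\|$ has grown by 1, or $(A_\pm,\varphi_1,\varphi_2)$ leaves a fixed small neighborhood of the orbit. Until then,

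$$x=\tfrac12{\rm Re}\,\varphi_1+O(\eta),\qquad w=\tfrac12{\rm Re}\,\varphi_2+O(\eta),\qquad \dot\varphi_1=O(1).$$

The variable $A_--\beta Pm\,{\rm Re}\,\varphi_1/2L$ decays at rate $\kappa$ and has a source $O(\eta)$. Hence $|A_-|\le\delta e^{-\kappa t}+O(\eta)$. It follows that $(A_+,\varphi_1,\varphi_2)$ obeys Eq. (2) with errors of this size. Exponential stability then bounds its distance from the orbit by the right side of Eq. (15).

The remainder satisfies

$$i\dot\varrho=(-\nabla^2+\eta\mathcal Q\tilde V\mathcal Q)\varrho+\eta\mathcal Q\tilde V_*\varphi_*+O(\eta\delta e^{-\gamma_0t}+\eta^2),$$

where stars denote values on the orbit, with $\varrho=0$. The source $\mathcal Q\tilde V_*\varphi_*$ contains only modes of energy $4$, $8$, $10$ and $16$. By assumption, $i\dot\varrho_1=-\nabla^2\varrho_1+\mathcal Q\tilde V_*\varphi_*$ therefore has a periodic solution.

The operator in parentheses is self-adjoint and generates a unitary evolution. Duhamel's formula for $\varrho-\eta\varrho_1$ gives

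$$\|\varrho(t)\|\le\|\varrho(0)\|+O(\eta+\eta^2t).$$

For small $\delta_0$ and $c_2$, neither exit condition is reached before $t=c_2u^2$. This proves Eq. (15).

## VI. Summary and discussion

We have proved that pump modulation converts the atom-cavity CTC into a DTC of any prescribed period $nT_D$, for almost every linewidth satisfying Eq. (9). The subharmonic appears directly in the photon number. In the three-mode limit, Eqs. (10) and (11) give the locking range and the lowering of the threshold. With a momentum cutoff, including the one used in Ref. [5], the cavity damps every higher mode and the DTC lives forever. This confirms the persistence suggested there, at the mean-field level and in an open parameter region. Without a cutoff, the lifetime is at least of order $u^2/\omega_{\rm rec}$.

These results hold near threshold and for a large collective light shift. The window in Result 3 depends on $M$ and $n$, and we have not estimated its size. In particular, we do not claim that it contains the simulated point $u\approx12$ of Ref. [5], where $\omega_{\rm LC}\approx2.7\,\omega_{\rm rec}$. Quantum noise and collisions are not included, and infinite persistence without a cutoff remains open.

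The most direct experimental test would be period tripling under modulation near $3\omega_{\rm LC}$. According to Eq. (10), its locking range grows linearly with both the modulation strength and the limit-cycle amplitude.
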